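\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{{\bf E}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Reconstruction of Random Trees and Planar Graphs]
{The Reconstruction of Random Trees and Random Planar Graphs from Small Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k(G)$ be the least $k$ such that the graph $G$ is determined, among all
graphs, by the multiset of its induced subgraphs on $k$ vertices. There are trees
with $n$ vertices and $k(G)>n/2$. We prove that $k(G)$ has exact order $\log n$
for almost all trees, labeled or unlabeled. For almost all labeled planar graphs
we prove that $k(G)$ lies between a multiple of $\log n$ and a fixed power
of~$\log n$.
\end{abstract}

\maketitle

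\section{Introduction}

This paper asks how many subgraph counts are needed to identify a typical tree or
a typical planar graph. The \emph{$k$-deck} of a graph $G$ is the multiset of the
isomorphism types of its induced subgraphs on $k$ vertices. It is well known that
the $k$-deck determines the $(k-1)$-deck, so there is a threshold $k(G)$ from
which on every graph with the same $k$-deck is isomorphic to~$G$. For graphs with
$n\ge3$ vertices the Kelly--Ulam conjecture states that $k(G)\le n-1$. Kelly
\cite{Kel57} proved this for trees and raised the question of smaller subgraphs.
Manvel \cite{Man74} conjectured that $k(G)\le n-r$ for every fixed $r$ and all
large~$n$.

Even for trees the threshold can be linear: N\'ydl \cite{Nyd90} found two trees
with the same $\lfloor n/2\rfloor$-deck. We show that the typical threshold is
exponentially smaller. Logarithms are natural, and ``with high probability''
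means with probability tending to~$1$ as $n\to\infty$.

\begin{theorem}\label{Th1}
There are constants $c,C>0$ for which the following holds.
\begin{enumerate}
\item[(a)] Let $T$ be uniformly distributed over the labeled trees, or over the
unlabeled trees, with $n$ vertices. Then with high probability
\[
0.92\log n\le k(T)\le C\log n .
\]
\item[(b)] Let $G$ be uniformly distributed over the labeled planar graphs, or
over the connected labeled planar graphs, with $n$ vertices. Then with high
probability
\[
c\log n\le k(G)\le(\log n)^{150}.
\]
\end{enumerate}
\end{theorem}

Note that a competing graph is not assumed to be random, connected or planar.
Part~(a) determines the order of the threshold. Part~(b) leaves the power of the
logarithm open, and we have not tried to optimize the exponent~$150$.

\medskip

Earlier work on trees concerns the worst case. N\'ydl \cite{Nyd90} conjectured
that subgraphs with $\lfloor n/2\rfloor+1$ vertices distinguish any two trees.
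Groenland, Johnston, Scott, and Tan \cite{GJST} proved $k(T)\le(8/9+o(1))n$, and
Kostochka, Nahvi, West, and Zirlin \cite{KNWZ} improved this to $5n/6+O(1)$. The
conjecture holds for large caterpillars \cite{KQRW}. To our knowledge no
sublinear bound has appeared for random trees or for random planar graphs.

For dense random graphs more is known. After work of M\"uller \cite{Mul76},
Bollob\'as \cite{Bol90}, and Spinoza and West \cite{SW19}, Farhadian \cite{Far20}
obtained a logarithmic bound. In a dense random graph one small subgraph that
occurs only once can serve as a frame of reference for all other vertices. In our
graphs almost all vertices are far away from any given small subgraph, and there
are exponentially many automorphisms. Sparse random graphs have been treated in
the shotgun assembly problem of Mossel and Ross \cite{MR19} (see also
\cite{DJM}), where complete neighbourhoods are given. We borrow from there the
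principle of gluing along unique overlaps.

\medskip

We proceed as follows. In Section~\ref{sec:assembly} we read off from the deck
the numbers of subgraphs with prescribed degrees and derive a deterministic
criterion for reconstruction. In Section~\ref{sec:trees} we verify the criterion
for trees. Section~\ref{sec:planar}, the main part of the paper, does this for
planar graphs. The lower bounds are given in Section~\ref{sec:lower} and some
consequences in Section~\ref{sec:extensions}. One technical lemma is proved in
the appendix.

\section{Counting Patterns and Assembling Graphs}\label{sec:assembly}

A \emph{pattern} is a connected graph $F$ with a prescribed degree $d_v$ for each
vertex~$v$. (Such vertices are the ``filled nodes'' of the tree patterns
in~\cite{CDKK}.) An \emph{embedding} of $F$ in $G$ is an injection
$\varphi:V(F)\to V(G)$ that sends edges to edges. It is a \emph{match} if
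$\deg_G\varphi(v)=d_v$ for all~$v$. Every connected set $S\subseteq V(G)$ is
regarded as a pattern, namely $G[S]$ with the degrees of~$G$. We call $S$ a
\emph{certificate} for $z\in S$ if every match of $S$ in $G$ fixes~$z$. A vertex
with a certificate is fixed by all automorphisms of~$G$.

An induced subgraph does not show the degrees of its vertices in~$G$. However,
they can be recovered under the following condition:
\begin{equation}\label{eq:sparse}
\text{every connected set of at most $s$ vertices of $G$ has degree sum at most $m$.}
\end{equation}
The next lemma is a variant of the counting arguments of Greenwell and Hemminger
\cite{GH73} and of Groenland et al.~\cite{GJST}.

\begin{lemma}\label{le:count}
Let $G$ have $n$ vertices and satisfy \eqref{eq:sparse}, and let $G'$ have the
same $k$-deck, where $j(s+m+1)\le k\le n$. Let $F_1,\dots,F_j$ be patterns with
at most $s$ vertices each. Impose any constraints of the forms
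$\varphi_i(u)=\varphi_{i'}(v)$ and $\varphi_i(u)\ne\varphi_{i'}(v)$. Then the
number of tuples $(\varphi_1,\dots,\varphi_j)$ of matches of $F_1,\dots,F_j$ that
obey the constraints is the same in $G$ and in~$G'$.
\end{lemma}

\begin{proof}
By Kelly's lemma \cite{Kel57}, the $k$-deck determines $n$ and the number of
induced copies of every graph with at most $k$ vertices. For an embedding
$\varphi$ of a pattern $F$ and a vector $a\in\mathbb N^{V(F)}$ with sum $|a|$, set
\[
B_a(\varphi)=\prod_{v\in V(F)}\binom{\deg\varphi(v)}{a_v}.
\]
Let $|a^{(i)}|\le m+1$ for all $i$, and consider the sum
\begin{equation}\label{eq:moments}
\sum B_{a^{(1)}}(\varphi_1)\cdots B_{a^{(j)}}(\varphi_j)
\end{equation}
over all tuples of \emph{embeddings} that obey the constraints. It counts such
tuples together with a choice of $a^{(i)}_v$ neighbours of each $\varphi_i(v)$.
Each of these configurations involves at most $k$ vertices. Hence
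\eqref{eq:moments} has the same value in $G$ and in~$G'$.

For a single pattern and $|a|=m+1$ the sum vanishes in $G$, by \eqref{eq:sparse},
and so it vanishes in~$G'$. Thus the image of every embedding of $F_i$ has degree
sum at most $m$ in $G'$, too. In both graphs $B_a(\varphi)=0$ for $|a|>m$, and
binomial inversion shows that
\[
\sum_{a\ge d,\ |a|\le m}(-1)^{|a|-|d|}\prod_v\binom{a_v}{d_v}\,B_a(\varphi)
\]
is $1$ if $\varphi$ is a match and $0$ otherwise. The number in question is
therefore the same linear combination of sums \eqref{eq:moments} in both graphs.
\end{proof}

We write $N(K)$ for the set of vertices outside $K$ with a neighbour in~$K$.

\begin{proposition}\label{Pro1} ({\bf Assembly})
Let $q\ge1$ and $s\ge2$. Let $G$ have $n$ vertices and satisfy \eqref{eq:sparse}.
Suppose that every vertex of a set $Z\subseteq V(G)$ has a certificate with at
most $s$ vertices, and that every component $K$ of $G-Z$ satisfies $|N(K)|\le q$
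and $|K\cup N(K)|\le s$. Then
\[
k(G)\le(q+2)(s+m+1).
\]
\end{proposition}

\begin{proof}
Let $k$ be the right-hand side. We may assume $k\le n$. Let $G'$ have the same
$k$-deck as~$G$, and let $S_z$ be the certificate for $z\in Z$. In $G$ there is a
match of $S_z$, and there are no two matches that differ at~$z$. By
Lemma~\ref{le:count} the same is true in~$G'$. Let $\psi(z)$ be the common image
of $z$ in~$G'$. Applying the lemma to $S_z$ and $S_{z'}$ shows that $\psi$ is
injective. The following fact will be used three times.

\smallskip
$(*)$ \emph{Let $F$ be a pattern with at most $s$ vertices, let $i\le q+1$, and
let $v_1,\dots,v_i\in V(F)$ and $z_1,\dots,z_i\in Z$. Then $F$ has as many
matches in $G$ with $v_r\mapsto z_r$ for all $r$ as it has matches in $G'$ with
$v_r\mapsto\psi(z_r)$ for all~$r$.}

\smallskip\noindent
Indeed, count the tuples $(\varphi,\varphi_1,\dots,\varphi_i)$ of matches of
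$F,S_{z_1},\dots,S_{z_i}$ with $\varphi(v_r)=\varphi_r(z_r)$. In each graph we get
the number in $(*)$ times the product of the numbers of matches of the $S_{z_r}$.
This product is positive and is the same in both graphs.

Taking for $F$ a single edge, we see that $\psi$ preserves the edges inside~$Z$.
Now let $K$ be a component of $G-Z$. Call a match of $K\cup N(K)$ \emph{normal}
if its restriction to $N(K)$ is the identity (in $G$) or $\psi$ (in~$G'$). Since
degrees are preserved, a normal match $\varphi$ maps the edges at each $v\in K$
bijectively onto the edges at $\varphi(v)$. So $\varphi(K)$ is a component of the
graph from which $\varphi(N(K))$ has been deleted.

In $G$ the set $\varphi(K)$ avoids~$Z$. This is clear if $\varphi(K)=K$.
Otherwise, exchanging $K$ and $\varphi(K)$ gives an automorphism of $G$ that moves
every vertex of $\varphi(K)$. By $(*)$, with one additional condition
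$v\mapsto z$ for $v\in K$ and $z\in Z$, the image of $K$ under a normal match in
$G'$ avoids~$\psi(Z)$.

Identify $Z$ with $\psi(Z)$. The \emph{type} of a component of $G-Z$ or of $G'-Z$
is its isomorphism class when each vertex is marked with its set of neighbours
in~$Z$. We have shown that, in either graph, the normal matches correspond to the
mark-preserving isomorphisms from $K$ to components. Their number is the number
of components of the type of $K$ times the number of automorphisms of this type.
By $(*)$, this type is therefore equally frequent in both graphs. Hence $\psi$
extends to an embedding of $G$ in~$G'$. This is an isomorphism, because the two
graphs have equally many vertices and equally many edges.
\end{proof}

Proposition~\ref{Pro1} reduces the upper bounds of Theorem~\ref{Th1} to three
tasks.
\begin{enumerate}
\item {\bf Degrees:} bound the degree sums of small connected sets.
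\item {\bf Certificates:} find a set $Z$ of vertices with small certificates.
\item {\bf Components:} show that the components of $G-Z$ are small.
\end{enumerate}

\section{Reconstructing Trees}\label{sec:trees}

We treat both models at once. To an isomorphism class $\tau$ of rooted or
unrooted trees with $|\tau|$ vertices we assign the weight
\begin{align*}
w(\tau)&=\rho^{|\tau|}/|\Aut\tau|, & \rho&=1/e &&\text{(labeled case)},\\
w(\tau)&=\rho^{|\tau|}, & \rho&=0.33832\dots &&\text{(unlabeled case)}.
\end{align*}
Here $\rho$ is the radius of convergence of the generating function of rooted
trees. By the classical results of Cayley and of Otter \cite{Ott48}, a class
$\tau$ of unrooted trees with $n$ vertices has probability $O(n^{5/2})\,w(\tau)$,
and
\begin{equation}\label{eq:total}
\sum_{\tau\ \mathrm{rooted}}w(\tau)=1 .
\end{equation}
Since a rooted tree is a root with a multiset of rooted trees, the sum
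\[
\kappa=\sum_{\tau\ \mathrm{rooted}}w(\tau)\,2^{\deg(\mathrm{root})}
\]
equals $e$ in the labeled case and $\rho\prod_\tau(1-2w(\tau))^{-1}$ in the
unlabeled case. The product converges by \eqref{eq:total}, as $2\rho<1$.

Finally, suppose that $\tau$ arises from a tree with $i+j$ vertices by identifying
$j$ of them with the roots of $\tau_1,\dots,\tau_j$. (If $\tau$ is rooted, its
root is one of the $i+j$ vertices.) Then $\Aut\tau$ contains the product of the
groups $\Aut\tau_r$, so that in both cases
\begin{equation}\label{eq:sub}
w(\tau)\le\rho^{i}\,w(\tau_1)\cdots w(\tau_j).
\end{equation}

\begin{lemma}\label{le:degrees}
There is a constant $C_0$ such that, with high probability, every connected set
$S\subseteq V(T)$ has degree sum at most $C_0(|S|+\log n)$.
\end{lemma}

\begin{proof}
There are at most $4^s$ unlabeled trees with $s$ vertices. By \eqref{eq:sub}, the
trees that contain a connected $s$-set with at least $y$ outgoing edges have total
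weight at most $4^s\kappa^s2^{-y}$. For $y=s\log_2(8\kappa)+3\log_2n$ this is
$2^{-s}n^{-3}$. Summing over $s$ gives an exceptional probability $O(n^{-1/2})$.
\end{proof}

For a directed edge $f=(u,v)$, let $\bar f=(v,u)$, and let $T_f$ be the component
of $T-uv$ that contains $v$, rooted at~$v$. Set $M=\lceil5\log n\rceil$ and call
$f$ \emph{heavy} if both $T_f$ and $T_{\bar f}$ have at least $M$ vertices. For a
heavy edge $f$, let $h(f)$ be the least $h$ such that $T_f$ has at least $M$
vertices of depth at most~$h$. Let $S_f$ be the set of these vertices.

\begin{proposition}\label{Pro2} ({\bf Heavy Edges})
With high probability, for every heavy edge $f$ the set $S_f\cup S_{\bar f}$ is a
certificate for both ends of~$f$.
\end{proposition}

\begin{proof}
Suppose that a match of this set sends $f$ to a directed edge $f'\ne f$. After
reversing both edges if necessary, we may assume that $f$ is not an edge of
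$T_{f'}$. Let $h=h(f)$. Since the match preserves degrees, the rooted trees $T_f$
and $T_{f'}$ are isomorphic up to depth $h+1$.

We claim that $T_{\bar f'}$, the position of $f$, and $h$ determine the
isomorphism type of $T_{f'}$ up to depth $h+1$. This is obvious if
$T_f\subseteq T_{\bar f'}$. Otherwise $T_{f'}$ is the subtree of $T_f$ at a vertex
of some depth $d\ge1$, and the rest of $T_f$ lies in $T_{\bar f'}$. Once $T_{f'}$
is known up to depth $i-d$, we know $T_f$ up to depth $i$, and hence $T_{f'}$ up
to depth~$i$. The claim follows by induction on $i\le h+1$.

So $T_{f'}$ arises from a fixed tree, with at least $M$ vertices of depth at most
$h$, by substituting rooted trees at depth $h+1$. By \eqref{eq:total} and
\eqref{eq:sub}, the possibilities for $T_{f'}$ have total weight at most
$\rho^M\le n^{-5}$. The possibilities for $T_{\bar f'}$ have total weight at
most~$1$, and for each of them there are at most $2n^2$ choices of $(f,h)$. As
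$w(T)\le w(T_{\bar f'})w(T_{f'})$, the exceptional probability is $O(n^{-1/2})$.
\end{proof}

We can now prove the upper bound in Theorem~\ref{Th1}(a). Assume the conclusions
of Lemma~\ref{le:degrees} and Proposition~\ref{Pro2}, and let $Z$ be the set of
ends of heavy edges. The set $S_f$ lies in the closed neighbourhood of a connected
set with fewer than $M$ vertices. Hence all certificates have $O(\log n)$
vertices.

A centroid of $T$ has degree $O(\log n)$, so the edge to its largest branch is
heavy for large~$n$. Every edge on a path between two heavy edges is heavy. Thus
the heavy edges form a non-empty subtree, and each component $K$ of $T-Z$ is
attached to it by a single edge. This edge is not heavy, and its other side
contains a whole side of a heavy edge. Therefore $|K|<M$. Proposition~\ref{Pro1}
now applies with $q=1$ and $s,m=O(\log n)$.

\section{Reconstructing Planar Graphs}\label{sec:planar}

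Let $g_n$, $c_n$, and $b_n$ be the numbers of labeled planar graphs with $n$
vertices that are arbitrary, connected, and $2$-connected, respectively. By
Gim\'enez and Noy \cite{GN09} and by Bender, Gao, and Wormald \cite{BGW02},
\begin{equation}\label{eq:enum}
g_n\asymp c_n\asymp n^{-7/2}\gamma^n\,n!,\qquad b_n\asymp n^{-7/2}\beta^n\,n!,
\end{equation}
where $\gamma\approx27.23$ and $\beta\approx26.18$. Until the last paragraph of
this section, $G$ is a uniform \emph{connected} planar graph and $n$ is large. We
fix the parameters
\[
t=\lceil\log n\rceil,\qquad D=t^2,\qquad \ell=t^9,\qquad L=6D\ell .
\]

Certificates are first obtained for the vertices that carry a pendant subgraph of
size~$t$. These form a vanishing proportion of all vertices. We then use
planarity to pass from them to all vertices of the large $3$-connected components.

\subsection{Decomposition of the Blocks}

We recall Tutte's decomposition \cite{Tut66} of a $2$-connected planar graph~$Q$.
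It is a tree with at most $|E(Q)|$ \emph{nodes}. Each node is a cycle, a bond (two
vertices joined by at least three edges), or a $3$-connected planar graph. No two
cycles and no two bonds are adjacent. Adjacent nodes share exactly one virtual
edge and its two ends, which we call the \emph{pair} of that tree edge. The graph
$Q$ is the union of the nodes with the virtual edges deleted. The nodes that
contain a given vertex form a subtree.

Each edge $f$ of a node $R$ stands for a connected subgraph $Q_f$ of $Q$, which is
$f$ itself if $f$ is not virtual. These subgraphs partition $E(Q)$, and $Q_f$ meets
the others only in the ends of~$f$. Suppose that $R$ is not a bond and that $Q$ is
embedded in the plane. Then the edges of $Q_f$ are consecutive around each end
of~$f$, and this defines an embedding of~$R$. Every face of $R$ corresponds to a
face of $Q$, on whose boundary each edge $f$ is replaced by a path in~$Q_f$.

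For a vertex $v$ we have $\deg_Q v=2+\sum_{R\ni v}(\deg_Rv-2)$. Every tree edge
whose pair contains $v$ has an end $R$ that is not a cycle, and there
$\deg_Rv\le3(\deg_Rv-2)$. Hence
\begin{equation}\label{eq:pairs}
v\text{ belongs to the pairs of at most }3\deg_Qv\text{ tree edges.}
\end{equation}

\begin{lemma}\label{le:structure}
With high probability $G$ has the following properties.
\begin{enumerate}
\item[(a)] All degrees are at most $D$, and every face of every plane embedding of
a block has at most $D$ vertices.
\item[(b)] In the decomposition tree of a block, a subtree of diameter at most $L$
whose nodes have at most $3L$ edges each has at most $L^4$ nodes.
\end{enumerate}
\end{lemma}

The proof is independent of the rest of this section and is given in
Appendix~\ref{sec:appendix}.

\subsection{Certificates from Pendant Subgraphs}

A \emph{tag} of a connected graph is a side of a bridge with exactly $t$ vertices.
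It is rooted at its end of the bridge, and the other end is its \emph{base}.
(Pendant subgraphs of fixed size were used by McDiarmid, Steger, and Welsh
\cite{MSW05}. Here the size is chosen so that no tag is repeated.)

The cuts defined by two bridges do not cross. So in a graph with more than $2t$
vertices the tags are disjoint, and no base lies in a tag. Deleting all tags
leaves a connected graph, the \emph{reduced graph}. A \emph{list} in a graph is a
family of $\ell$ pairwise disjoint sets of one, two, or three vertices.

\begin{proposition}\label{Pro3} ({\bf Tags})
Assign at most $n^3$ lists to every connected planar graph with a linearly ordered
vertex set. Then the following holds with high probability.
\begin{enumerate}
\item[(a)] Every tag of $G$, together with its base, is a certificate for the base.
\item[(b)] Every list assigned to the reduced graph of $G$ contains a set that
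consists of bases only.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Condition on the reduced graph and on the vertex sets and bases of the tags.
The tags are then independent uniform rooted connected planar graphs on their
vertex sets. Each isomorphism type has probability at most
$t!/(tc_t)=O(t^{5/2}\gamma^{-t})=o(n^{-2})$. So with high probability no two tags
are isomorphic. A match of a tag and its base preserves degrees, and hence maps
the tag onto an isomorphic tag and the base to its base. It therefore fixes the
base.

(b) Keep $t$ fixed, and give every connected planar graph on $\{1,\dots,\nu\}$ the
weight $\gamma^{-\nu}/\nu!$. By \eqref{eq:enum}, the total weight over all $\nu$ is
a finite constant, and the graphs with $\nu=n$ have weight of order $n^{-7/2}$.

Fix a connected planar graph $H$ on $\{1,\dots,h\}$ that has a list, so that
$h\ge\ell>2t$. Let $x\in\mathbb N^h$, and attach $x_v$ rooted connected planar
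graphs of size $t$ by bridges to each vertex~$v$. The attached graphs are tags of
the resulting graph. A side of a bridge of $H$ has size $t$ afterwards if and only
if it had size $t$ before and received nothing. Hence the reduced graph is $H$
exactly when $x$ lies in
\[
\mathcal E_H=\{\,x:\text{every tag of $H$ contains a vertex $v$ with $x_v>0$}\,\}.
\]
For $x\in\mathcal E_H$, the graphs obtained in this way, with all labelings that
preserve the order on $H$, have total weight
\[
\frac{\gamma^{-h}}{h!}\prod_{v=1}^h\frac{\mu^{x_v}}{x_v!},
\qquad\text{where}\quad\mu=\frac{t\,c_t\,\gamma^{-t}}{t!}\asymp t^{-5/2}.
\]
So, given $H$, the $x_v$ are distributed under these weights as independent
Poisson variables with mean $\mu$, conditioned on~$\mathcal E_H$.

Without the conditioning, the probability that (b) fails is at most
\[
\varepsilon=n^3\bigl(1-(1-e^{-\mu})^3\bigr)^{\ell}
\le n^3\exp\bigl(-\Omega(t^{3/2})\bigr).
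\]
Failure is a decreasing event and $\mathcal E_H$ is increasing. By Harris's
inequality \cite{Har60} such events are non-positively correlated under a product
measure, so the bound remains valid after the conditioning. Summing over $H$, the
graphs for which (b) fails have total weight $O(\varepsilon)$. The failure
probability for $G$ is thus $O(n^{7/2}\varepsilon)=o(1)$.
\end{proof}

A \emph{corner} of a $3$-connected planar graph consists of a vertex and two
neighbours that are consecutive around it. To a connected planar graph $H$ with
maximum degree at most $D$ we assign the following lists. Other graphs get none.
\begin{enumerate}
\item[(L1)] For every vertex $v$ and every component of $H-v$ with at least $\ell$
vertices, choose in this component a connected $\ell$-set that contains a
neighbour of~$v$. List its vertices as singletons.
\item[(L2)] For every $3$-connected node $R$ with at least $L$ vertices and every
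$x\in V(R)$, choose a set $W\ni x$ of $L$ vertices that is connected in~$R$. List
$\ell$ disjoint corners with centres in~$W$.
\item[(L3)] For every path with $L$ edges in the decomposition tree of a block,
list $\ell$ disjoint pairs of its edges.
\end{enumerate}
These lists can be found greedily. In (L2), take one corner at each vertex of~$W$;
each of them meets at most $3(D+1)\le6D$ of the chosen corners. In (L3), each pair
meets at most $6D$ of the pairs, by \eqref{eq:pairs}. There are $O(n^2)$ lists
altogether.

From now on $H$ is the reduced graph of $G$, and we assume the conclusions of
Lemma~\ref{le:structure} and Proposition~\ref{Pro3}. Every block of $H$ is a block
of~$G$. We let $Z\subseteq V(H)$ consist of
\begin{itemize}
\item all bases,
\item all $v$ such that $H-v$ has two components with at least $\ell$ vertices
each, and
\item all vertices of the $3$-connected nodes of $H$ that have at least $L$
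vertices.
\end{itemize}

\subsection{From Pendant Subgraphs to Cut Vertices and 3-Connected Components}

Vertices $v$ of the second kind are easy to handle. By (L1) there are bases $z_1$
and $z_2$, at distance at most $\ell$ from $v$, that are separated by~$v$. Take a
shortest path from $z_1$ to $z_2$ together with a tag at each end. Every match
fixes $z_1$ and $z_2$, and so maps this path to a shortest path between them. On
every such path, $v$ is the vertex at distance $\operatorname{dist}(z_1,v)$
from~$z_1$. This gives a certificate for $v$ with at most $2\ell+2t+1$ vertices.

\begin{proposition}\label{Pro4} ({\bf 3-Connected Components})
Let $R$ be a $3$-connected node with at least $L$ vertices in a block $Q$ of~$H$.
Then every $x\in V(R)$ has a certificate with at most $L^2$ vertices.
\end{proposition}

\begin{proof}
Fix a plane embedding of $Q$, and hence of~$R$. We use two standard properties of
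$3$-connected plane graphs. First, the faces at a vertex $a$ form a wheel: their
boundaries without $a$ make up a cycle $C_a$ that passes through the neighbours of
$a$ in their cyclic order. Second, the two faces at an edge have only this edge
and its ends in common. We also use that a path of $G$ between two vertices of $Q$
stays in~$Q$.

Let $W\ni x$ be the set from (L2). Some corner with centre in $W$ consists of
three bases, which we call the \emph{seeds}. Let $W_1$ consist of $W$ and its
neighbours in~$R$. Let $X\subseteq R$ be the union of the boundaries of all faces
that meet~$W_1$. For each edge $f$ of $X$ choose a \emph{shortest} path $P_f$ in
$Q_f$ between the ends of~$f$. Let $S$ consist of the vertices of these paths and
of one tag at each seed. Then $S$ is connected. By Lemma~\ref{le:structure}(a),
the faces of $R$ and the paths $P_f$ have at most $D$ vertices, so
$|S|\le L(D+1)D^3+3t\le L^2$.

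Let $\varphi$ be a match of $S$ in~$G$. It fixes the seeds. We show in three steps
that it fixes~$x$.

\smallskip
\emph{Step 1: $\varphi(W_1)\subseteq V(R)$.}
Any two vertices $y,y'\in W_1$ are joined by three internally disjoint paths
in~$X$. If they are adjacent, take their edge and the rest of the two faces at it.
Otherwise, by Menger's theorem, it suffices to join them in $X$ while avoiding any
two other vertices $u$ and~$v$. Start with a path in $R[W_1]$. If it contains $u$,
we can bypass $u$ along $C_u-v$, which is connected and lies in~$X$. The same
holds for~$v$. If $u$ and $v$ are consecutive on the path, then $C_u-v$ and $C_v-u$
meet on a face at $uv$, and we bypass both vertices at once.

So if $y\in W_1$ is not a seed, then $\varphi(y)$ is joined to each of the three
seeds by three internally disjoint paths of~$G$. But a vertex of $G$ outside
$V(R)$ is separated from the rest of $V(R)$ by at most two vertices of~$R$, and
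some seed is not among these two. Hence $\varphi(y)\in V(R)$.

\smallskip
\emph{Step 2: the action at a fixed vertex.}
Let $a\in W$ be fixed by $\varphi$, and let $f$ run through the edges of $R$
at~$a$. The paths $\varphi(P_f)$ start at $a$, are otherwise disjoint, and end in
$V(R)$ by Step~1. If such a path starts with an edge of $Q_{ab}$, it must
contain~$b$. So different paths start in different subgraphs $Q_{ab}$. We obtain a
permutation $\pi_a$ of the edges of $R$ at $a$ such that $\varphi(P_f)$ starts in
$Q_{\pi_a(f)}$. We claim that
\begin{equation}\label{eq:fix}
\pi_a(ab)=ab\quad\Longleftrightarrow\quad\varphi(b)=b .
\end{equation}
If $\pi_a(ab)=ab$, then $\varphi(P_{ab})$ runs inside $Q_{ab}$ until it
reaches~$b$. Its length is that of a shortest such path, so it ends at~$b$.
Conversely, let $\varphi(b)=b$. The path that starts in $Q_{ab}$ contains $b$, so
it must be $\varphi(P_{ab})$.

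The wheel at $a$, subdivided by the paths $P_f$, is mapped to a subdivided wheel
in $Q$ with hub~$a$. In every plane embedding of a wheel, the spokes appear around
the hub in the order of the rim or in the reverse order. Therefore $\pi_a$ is a
rotation or a reflection of the cyclic order at~$a$.

\smallskip
\emph{Step 3: propagation.}
Call $a\in W$ \emph{rigid} if $\varphi(a)=a$ and $\pi_a$ is the identity. The
central seed is rigid: by \eqref{eq:fix} its permutation fixes two consecutive
edges out of at least three.

Let $a$ be rigid and let $b\in W$ be a neighbour of $a$ in~$R$. By \eqref{eq:fix},
applied first at $a$ and then at $b$, the vertex $b$ is fixed and $\pi_b$ fixes the
edge~$ab$. The edge $ab$ and its two faces give three internally disjoint paths
from $a$ to $b$ in~$X$. Consider their subdivisions in $S$ and the images of these
under~$\varphi$. As $a$ is rigid, the images leave $a$ in the same cyclic order as
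the original paths. In a plane graph, three internally disjoint paths have
opposite cyclic orders at their two ends. Hence the images also reach $b$ in the
same cyclic order as the original paths. So $\pi_b$ is not a reflection. Being a
rotation with a fixed edge, it is the identity, and $b$ is rigid.

Since $W$ is connected in $R$, all its vertices are rigid. In particular
$\varphi(x)=x$.
\end{proof}

\subsection{The Remaining Components}

The components of $G-Z$ are the tags and the components of $H-Z$.

\begin{proposition}\label{Pro5} ({\bf Components})
Every component $K$ of $H-Z$ has at most $L^6$ vertices.
\end{proposition}

\begin{proof}
We first show that $|K\cap V(Q)|\le L^5$ for every block $Q$ of~$H$. We may assume
that $Q$ is $2$-connected. The set $K\cap V(Q)$ is connected. So the subtrees of
the decomposition tree that belong to its vertices have a connected union
$\mathcal U$, and the pair of every edge of $\mathcal U$ meets~$K$. As $K$ contains
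no base, (L3) shows that $\mathcal U$ has diameter less than~$L$. In $\mathcal U$
the cycles and bonds have at most $D$ edges, and the $3$-connected nodes have
fewer than $L$ vertices by the choice of~$Z$. Thus every node of $\mathcal U$ has
at most $L$ vertices and at most $3L$ edges. Lemma~\ref{le:structure}(b) gives the
bound~$L^5$.

The blocks are the bags of a tree decomposition of~$H$. So there is a block $Q$
such that each component $J$ of $H-V(Q)$ contains at most half of~$K$. In
particular $K$ meets~$Q$. Each $J$ is attached to a single vertex $v$ of $Q$ and is
a component of $H-v$. If $J$ meets $K$, then $v\in K$, and so $v\notin Z$.

Suppose that $|J\cap K|\ge\ell$ for some~$J$. Then all other components of $H-v$
have fewer than $\ell$ vertices, whence $|K|\le2|K\setminus J|\le2D\ell$. If there
is no such $J$, then $|K|\le D\ell\,|K\cap V(Q)|\le L^6$.
\end{proof}

We can now apply Proposition~\ref{Pro1} with $q=DL^6$, $s=L^7$, and $m=DL^7$. It
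gives
\[
k(G)=O(D^2L^{13})=O\bigl((\log n)^{147}\bigr).
\]

It remains to consider a uniform planar graph that need not be connected. If at
least $t$ vertices lie outside its largest component, then some union of
components has between $t$ and $n/2$ vertices. By \eqref{eq:enum}, this has
probability at most
\[
\sum_{t\le i\le n/2}\binom ni\frac{g_i\,g_{n-i}}{g_n}
=O\Bigl(\sum_{i\ge t}i^{-7/2}\Bigr)=o(1).
\]
Otherwise the largest component, given its vertex set, is a uniform connected
planar graph, and we construct $Z$ in it as above. Each certificate is connected
and contains a tag with its base, so it is too large to have a match in another
component. The other components are small components of $G-Z$ without neighbours.
Thus Proposition~\ref{Pro1} applies again, and the upper bound in
Theorem~\ref{Th1}(b) follows.

\section{Lower Bounds}\label{sec:lower}

The lower bounds come from counting decks. If the graphs under consideration have
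altogether $u_k$ types of induced subgraphs on $k$ vertices, then they have at most
$(n^k+1)^{u_k}$ different $k$-decks. At most this many isomorphism classes satisfy
$k(G)\le k$. For $k=O(\log n)$ and $u_k=O(n^{1-\delta})$ with fixed $\delta>0$, this
number is $e^{o(n)}$. On the other hand, each class has exponentially small
probability, namely $O(n^{5/2}e^{-n})$ for trees and at most
$n!/c_n=O(n^{7/2}\gamma^{-n})$ for planar graphs. For such $k$ we therefore have
$k(G)>k$ with high probability.

For trees, $u_k$ is at most the number of unlabeled forests with $k$ vertices, and
hence at most the number of unlabeled rooted trees with $k+1$ vertices. By
\eqref{eq:total} this is at most $2.956^{k+1}$. Since $0.92\log2.956<0.998$, we can
take $k=\lfloor0.92\log n\rfloor$. The number of unlabeled planar graphs with $k$
vertices is $2^{O(k)}$ \cite{Tur84}, so here we can take $k=\lfloor c\log n\rfloor$
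with a small constant $c>0$. Theorem~\ref{Th1} is proved.

\section{Extensions and Open Problems}\label{sec:extensions}

\subsection{Homomorphism Counts}
The number of homomorphisms from $F$ to $G$ is multiplicative over the components
of~$F$, and the homomorphism numbers from graphs with at most $k$ vertices
determine the $k$-deck by inversion \cite[Chapter~5]{Lov12}. So almost every tree
is determined by its homomorphism numbers from connected graphs with $O(\log n)$
vertices. For almost every labeled planar graph, connected graphs of
polylogarithmic size suffice.

\subsection{Shotgun Assembly}
The multiset of rooted balls of radius $k$ determines the number of homomorphisms
from each connected graph with at most $k$ vertices. Hence shotgun assembly in the
sense of \cite{MR19} succeeds with high probability at radius $O(\log n)$ for
random trees, and at polylogarithmic radius for random planar graphs.

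\subsection{Sharper Thresholds}
We do not know whether $k(T)/\log n$ converges in probability. For planar graphs
we expect that $k(G)$ has order $\log n$ as well, but our argument does not give
this. The tags have density only of order $(\log n)^{-5/2}$, and we use a separate
certificate for each neighbour of a component.

\appendix

\section{Proof of Lemma~\ref{le:structure}}\label{sec:appendix}

\subsection{Degrees and Faces}
McDiarmid and Reed \cite{MR08} proved that a uniform planar graph has maximum
degree $O(\log n)$ with high probability. Since $c_n\asymp g_n$, the same holds for
a connected one. For the faces we give a short double counting argument of the kind
used in their paper.

Suppose that some embedding of a block of $G$ has a face with more than $D$
vertices. Choose $t$ of them, which is possible in at least $\binom Dt\ge t^t$
ways. Insert the path $n+1,\dots,n+t$ into the face and join it to the chosen
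vertices by a non-crossing matching. All blocks of the new graph are planar, so it
is a connected planar graph. It determines $G$ and the chosen vertices.

The new vertices have degree at most~$3$. A graph with $n+t$ vertices contains at
most $(n+t)3^t$ directed paths made of $t$ such vertices. By symmetry of the
labels, the number of graphs that we can obtain is at most
\[
c_{n+t}\,(n+t)\,3^t\,\frac{n!}{(n+t)!}=O\bigl(n(3\gamma)^t\bigr)\,c_n .
\]
The exceptional probability is therefore $O(n(3\gamma/t)^t)=o(1)$.

\subsection{Subtrees of the Decomposition Tree}
Call a $2$-connected planar graph \emph{bad} if its decomposition tree violates
Lemma~\ref{le:structure}(b). Let $p_\nu$ be the proportion of bad graphs among
those with $\nu$ vertices. Given that a set of vertices spans a block of $G$, this
block is uniform among the $2$-connected planar graphs on that set. There are at
most $n$ blocks, so it suffices to show that $p_\nu=o(1/n)$ uniformly for
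$3\le\nu\le n$.

We use the standard description by \emph{networks} (see \cite{BGW02,Fus09}). A
network is a simple graph with two ordered unlabeled poles and labeled inner
vertices. It is either a single edge, or it becomes a $2$-connected planar graph
when the poles are made adjacent. Every network other than an edge is, in a unique
way, of one of three types:
\begin{enumerate}
\item[(S)] a series composition of at least two networks not of type (S);
\item[(P)] a parallel composition of at least two networks not of type (P), at most
one of which is an edge;
\item[(R)] a $3$-connected planar graph with its root edge removed and all other
edges replaced by networks.
\end{enumerate}
Deleting a directed edge from a $2$-connected planar graph gives a network. The
tree of its recursive decomposition, without the single edges, is the
decomposition tree of the graph, rooted at the node that contains the deleted edge.

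Give a network with $i$ inner vertices the weight $\beta^{-i}/i!$. A network with
$\nu-2$ inner vertices and non-adjacent poles arises from exactly $\nu(\nu-1)$
labeled graphs with a directed edge. By \eqref{eq:enum}, the networks with $i$ inner
vertices have weight $O(i^{-5/2})$, so the total weight is finite. Moreover, those
that arise from bad graphs with $\nu\le n$ vertices have weight
$\Omega(p_\nu n^{-7/2})$.

Normalize the weights within each type. This gives the Boltzmann distributions
used in \cite{Fus09}. In (S), (P), and (R) the constituents can be chosen freely
once their types are fixed, and the weights multiply. So the decomposition tree is
a Galton--Watson tree with three types, whose law does not depend on~$n$. Its mean
matrix is primitive, because every type can have children of type (R), and type (R)
can have children of every type. The tree is finite with probability one.

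A process with a primitive mean matrix whose Perron eigenvalue exceeds $1$
survives with positive probability \cite[Chapter~II]{Har63}. Applying this to the
processes with truncated offspring, we see that all means are finite and that the
Perron eigenvalue is at most~$1$. The eigenvector assigns to each type a
\emph{mass} between $1$ and some constant $A$, such that the expected total mass of
the children of a node is at most its own mass.

Now start from a single node, and remove all children of every node that has more
than $3L$ children. Let $Y_i$ be the total mass of generation~$i$, and set $B=3AL$.
The total mass $\xi$ of the children of a node of mass $\eta$ satisfies
$0\le\xi\le B$ and $\E\,\xi\le\eta$. For $0\le\theta\le1/B$ this gives
$\E\,e^{\theta\xi}\le1+\theta(1+\theta B)\eta$, and hence
\[
\E\,e^{\theta Y_{i+1}}\le\E\,e^{\theta(1+\theta B)Y_i}.
\]
We iterate this, starting with $\theta_0=1/(3BL)$. As long as $\theta\le3\theta_0$,
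each step multiplies $\theta$ by at most $1+1/L$. So $\theta$ stays below
$3\theta_0$ for $L$ steps, and $\E\,e^{\theta_0Y_i}\le e^{3\theta_0A}\le e$ for
$i\le L$. By Markov's inequality,
\[
{\bf Pr}\bigl[Y_0+\dots+Y_L>L^4\bigr]\le\sum_{i=0}^L{\bf Pr}\bigl[Y_i>L^3/2\bigr]
\le(L+1)\,e^{1-L/(18A)} .
\]

The tree of a bad graph with at most $n$ vertices has at most $3n$ nodes, and the
event just estimated occurs at the topmost node of the offending subtree. Given its
type, the $j$-th node in breadth-first order starts a fresh Galton--Watson tree. A
union bound over $j\le3n$ therefore yields
\[
p_\nu=O\bigl(n^{9/2}L\,e^{-L/(18A)}\bigr).
\]
Since $L\ge(\log n)^{11}$, this is $o(1/n)$, and the lemma follows. \qed

\end{document}
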